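\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}

\begin{document}

\title[A short proof of the affinization theorems]{A short proof of the affinization theorems for perm bialgebras and pre-Lie bialgebras}
\author{Claude}
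\date{Autonomous unpublished manuscript}
\subjclass[2020]{17A30, 17B62, 17B65, 17D25}
\keywords{Lie bialgebra, perm bialgebra, pre-Lie bialgebra, affinization, double}

\begin{abstract}
Lin, Zhou and Bai proved that tensoring a perm bialgebra with a quadratic graded pre-Lie algebra yields a completed Lie bialgebra, and that the converse holds for a particular algebra of Laurent polynomials. They also proved the theorem with ``perm'' and ``pre-Lie'' exchanged. We give one short, self-contained proof of both theorems, converses included. In the presence of an invariant form $\kappa$, the perm identities say that $\kappa(x_ix_j,x_kx_l)=u_j-u_l$ for suitable scalars $u_1,\dots,u_4$. Applied to a double, this gives the perm bialgebra axioms, and applied to a tensor product, it gives a four-term formula for the Jacobi identity. We also determine all quadratic graded perm algebras for which the converse in the second theorem holds.
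\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
The purpose of this paper is to simplify the proof of the main results of Lin, Zhou and Bai \cite[Theorems~3.10 and~4.6]{LZB}, which appear below as Theorems~\ref{thm:perm} and~\ref{thm:prelie}. The argument uses only linear algebra, and all references serve to give credit.

\subsection{Affinization of bialgebras}
The tensor product of a perm algebra and a pre-Lie algebra is a Lie algebra under the commutator, as an instance of Koszul duality \cite{CL,GK}. Hong, Bai and Guo \cite{HBG} found a bialgebra version of the corresponding fact for Novikov algebras. In their construction one factor is a bialgebra, the other is a graded algebra with an invariant form, and the cobracket takes values in a completed tensor product. The theorems of \cite{LZB} do the same for perm bialgebras and pre-Lie bialgebras. They also show that, for a suitable second factor, the Lie bialgebra axioms force the bialgebra axioms on the first factor.

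The proof in \cite{LZB} takes the axioms one at a time. The co-Jacobi identity is expanded into twelve terms, and the cocycle condition is reduced by a list of auxiliary identities between completed tensors. The converse needs separate comparisons of coefficients for the product, the coproduct and their compatibility. When the second factor is finite-dimensional, the construction is also described by Manin triples \cite[Section~3.2]{LZB}. That description passes through matched pairs, with ten compatibility conditions, and does not cover the Laurent algebras or the converses.

Among later works, Hou \cite{Hou} applies the pre-Lie theorem to quasi-triangular structures. Hou and Lin \cite{HL} prove the analogue for Leibniz and Zinbiel algebras, again expanding the co-Jacobi identity, and Hu, Li, Liu and Zheng \cite{HLLZ} obtain Lie bialgebras from Manin triples of diassociative algebras. We know of no earlier proof of the two full theorems other than the original one.

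\subsection{Doubles and balanced quadruples}
Given a space $V$ with an arbitrary product and coproduct, we form its double $D=V\oplus V^*$ before imposing any axiom. For a quadratic graded algebra $W$, the proof then follows the diagram
\[
\xymatrix@C=2.6cm@R=0.9cm{
\txt{$V$ is a perm (pre-Lie)\\ bialgebra}\ar@{<->}[r]^-{\text{Props.~\ref{pro:perm}, \ref{pro:prelie}}} &
\txt{$D$ is a perm (pre-Lie)\\ algebra}\ar[d]^-{\text{Cor.~\ref{cor:tensor}}}\\
\txt{$V\ot W$ is a completed\\ Lie bialgebra}\ar@{<->}[r]^-{\text{Prop.~\ref{pro:lie}}} &
\txt{$D\ot W$ is a\\ Lie algebra}
}
\]
To prove a converse, one has only to reverse the vertical arrow, which is a statement about algebras. The arrows have short proofs because, after pairing with a fourth element, the defining identities become conditions on a quadruple that do not depend on its order. We call a quadruple satisfying them balanced. In a double, only quadruples with two entries in each summand then need to be examined. No representations or matched pairs occur, and no coproduct is expanded as a series.

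The general ideas here are known. The double of a Lie bialgebra is due to Drinfeld \cite{Dri}, and Proposition~\ref{pro:lie} is the classical Manin triple computation in completed form. Zhelyabin \cite{Zhe} defined bialgebras in other varieties through their doubles. The independence of order reflects the cyclic structure of the Lie operad \cite{GeK} and the anticyclic structures of the perm and pre-Lie operads found by Chapoton \cite{Cha}. In particular, the differences $u_j-u_l$ are a concrete form of his identification of $\mathrm{Perm}(n)$ with the reflection representation \cite[Theorem~5.2]{Cha}. For the operadic passage from cyclic structures to bialgebras, see \cite{Kho,Ward}. In finite dimension, Propositions~\ref{pro:perm} and~\ref{pro:prelie} are contained in \cite[Theorem~3.20]{LZB} and \cite{Bai}.

Our contribution is the direct derivation of these equivalences from balanced quadruples, and their use, together with formula~\eqref{eq:main}, to prove the graded theorems in both directions. The argument allows $V$ of any dimension and any abelian grading group. It also shows that a quadratic graded perm algebra $W$ characterizes pre-Lie bialgebras exactly when $W(WW)\neq0$.

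\subsection{Outline of the paper}
Section~\ref{sec:alg} introduces balanced quadruples and settles the vertical arrow and its converses. Section~\ref{sec:double} proves the upper equivalence. Section~\ref{sec:lie} proves the lower one and deduces the two theorems. The Appendix checks that the two Laurent algebras are quadratic.

The ground field $\bk$ has characteristic $0$. An \emph{algebra} is a vector space with a bilinear product, written by juxtaposition and subject to no identity. We put
\[
[x,y]=xy-yx,\qquad L_xy=xy,\qquad R_xy=yx,\qquad C_x=L_x-R_x,
\]
and write $\sigma$ for the flip of two tensor factors. The tensor product of two algebras has the product $(x\ot y)(x'\ot y')=xx'\ot yy'$, so that
\begin{equation}\label{eq:bracket}
[x\ot y,x'\ot y']=xx'\ot yy'-x'x\ot y'y.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariant forms and affinization of algebras}\label{sec:alg}
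We rewrite the perm, pre-Lie and Jacobi identities as symmetric conditions on four elements. We then use these conditions to decide when \eqref{eq:bracket} is a Lie bracket.

\subsection{Balanced quadruples}
\begin{defi}
An algebra is \textbf{perm} if $x(yz)=(xy)z=(yx)z$, \textbf{pre-Lie} if $[x,y]z=x(yz)-y(xz)$, and \textbf{Lie-admissible} if its commutator satisfies the Jacobi identity. To these correspond three kinds of nondegenerate bilinear forms on an \emph{arbitrary} algebra. A \textbf{perm form} $\kappa$ and a \textbf{pre-Lie form} $\omega$ are skew-symmetric and satisfy
\begin{equation}\label{eq:inv}
\kappa(xy,z)=\kappa(x,[y,z]),\qquad \omega(xy,z)=-\omega(y,[x,z]),
\end{equation}
respectively. A \textbf{Lie form} $B$ is symmetric and satisfies $B([x,y],z)=B(x,[y,z])$. A perm algebra with a perm form, or a pre-Lie algebra with a pre-Lie form, is called \textbf{quadratic}.
\end{defi}

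By \eqref{eq:inv}, a pre-Lie form is the same as a perm form on the opposite algebra. Moreover, $\kappa(xy,z)$ is skew in $y,z$ and $\omega(xy,z)$ is skew in $x,z$, whence
\begin{equation}\label{eq:inv2}
\kappa(xy,z)=\kappa(y,xz),\qquad \omega(xy,z)=\omega(x,zy).
\end{equation}
Given a quadruple $(x_1,x_2,x_3,x_4)$ and a permutation $ijkl$ of $1234$, write
\[
\kappa_{ijkl}=\kappa(x_ix_j,x_kx_l)=-\kappa_{klij},
\]
and likewise for any other skew-symmetric form.

\begin{defi}
The quadruple is \textbf{balanced}
\begin{enumerate}
\item for a perm form, if there are scalars $u_1,\dots,u_4$ with $\kappa_{ijkl}=u_j-u_l$ for all $ijkl$;
\item for a pre-Lie form, if $E_1=E_2=E_3=E_4=0$, where
\[
E_l=\sum_{ijk}\sgn(ijkl)\,\omega_{ijkl}
\]
and the sum runs over the six orderings of the indices other than $l$;
\item for a Lie form, if $J(x_1,x_2,x_3,x_4)=0$, where
\begin{align*}
J(x_1,x_2,x_3,x_4)&=\tfrac18\sum_{ijkl}\sgn(ijkl)\,B([x_i,x_j],[x_k,x_l])\\
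&=B([x_1,x_2],[x_3,x_4])+B([x_2,x_3],[x_1,x_4])+B([x_3,x_1],[x_2,x_4]).
\end{align*}
\end{enumerate}
\end{defi}

Each of these conditions is visibly independent of the order of the quadruple. Since passing from $ijkl$ to $klij$ preserves the sign of the permutation and negates $\omega_{ijkl}$, we always have
\begin{equation}\label{eq:sum}
E_1+E_2+E_3+E_4=0.
\end{equation}

\begin{lem}\label{lem:bal}
Let $X$ be an algebra with a perm (resp.\ pre-Lie, Lie) form.
\begin{enumerate}
\item $X$ is perm (resp.\ pre-Lie, Lie-admissible) if and only if all quadruples are balanced.
\item Suppose that $X=X_+\oplus X_-$ as a vector space, with $X_\pm$ subalgebras. Then $X$ is perm (resp.\ pre-Lie, Lie-admissible) if and only if both $X_\pm$ are, and all quadruples in $X_+\times X_+\times X_-\times X_-$ are balanced.
\end{enumerate}
\end{lem}
\begin{proof}
We claim that a quadruple is balanced if and only if
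\begin{itemize}
\item[$(*)$] the defining identities, evaluated on $x_1,x_2,x_3$ in every order, hold after pairing with $x_4$.
\end{itemize}
Let $ijk$ run over the permutations of $123$. In the perm case we may normalize $u_4=0$, and by skew-symmetry the conditions for balance are $\kappa_{ijk4}=u_j$ and $\kappa_{ijk4}-\kappa_{ij4k}=u_k$. By \eqref{eq:inv2} and \eqref{eq:inv}, they read
\[
\kappa(x_k(x_ix_j),x_4)=u_j,\qquad \kappa((x_ix_j)x_k,x_4)=u_k.
\]
Such scalars exist exactly when the pairing of $x_4$ with a product of $x_1,x_2,x_3$ depends only on the last letter of the product, which is $(*)$. In the pre-Lie case, the same equations give
\begin{align*}
&\omega\bigl([x_i,x_j]x_k-x_i(x_jx_k)+x_j(x_ix_k),\,x_4\bigr)\\
&\qquad=\omega([x_i,x_j],x_4x_k)+\omega([x_4,x_i],x_jx_k)+\omega([x_j,x_4],x_ix_k)=\pm E_k.
\end{align*}
So $(*)$ means $E_1=E_2=E_3=0$, and then $E_4=0$ by \eqref{eq:sum}. In the Lie case, $J$ is the pairing of $[[x_1,x_2],x_3]+[[x_2,x_3],x_1]+[[x_3,x_1],x_2]$ with $x_4$. This proves the claim, and (1) follows by nondegeneracy.

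In (2), necessity is clear. For sufficiency, note that $(*)$ is linear in each entry, so we need only consider entries in $X_+\cup X_-$, and we may reorder them. If three lie in one summand, put them first, and $(*)$ holds. Otherwise there are two in each summand.
\end{proof}

\subsection{Lie algebras from tensor products}
\begin{pro}\label{pro:tensor}
Let $X$ be an algebra with a perm form $\kappa$, and $Y$ an algebra with a pre-Lie form $\omega$. Then $B=\kappa\ot\omega$ is a Lie form on $X\ot Y$. If $(x_1,\dots,x_4)$ is balanced with scalars $u_l$, and the $E_l$ are computed from any $y_1,\dots,y_4\in Y$, then
\begin{equation}\label{eq:main}
J(x_1\ot y_1,\dots,x_4\ot y_4)=-(u_1E_1+u_2E_2+u_3E_3+u_4E_4).
\end{equation}
\end{pro}
\begin{proof}
The form $B$ is symmetric and nondegenerate. Put $z_i=x_i\ot y_i$. As in \cite[Proposition~3.23]{LZB}, equations \eqref{eq:inv} and \eqref{eq:inv2} give
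\[
B([z_1,z_2],z_3)=\kappa(x_1,[x_2,x_3])\,\omega(y_1,y_3y_2)+\kappa(x_1,x_2x_3)\,\omega(y_1,[y_2,y_3])=B(z_1,[z_2,z_3]).
\]
Expanding the two commutators in the definition of $J$, we get
\[
J(z_1,\dots,z_4)=\tfrac12\sum_{ijkl}\sgn(ijkl)\,\kappa_{ijkl}\,\omega_{ijkl}
=\tfrac12\sum_{ijkl}\sgn(ijkl)\,(u_j-u_l)\,\omega_{ijkl}.
\]
Exchanging $ij$ with $kl$ shows that $u_j$ and $-u_l$ contribute equally, which proves \eqref{eq:main}.
\end{proof}

\begin{cor}\label{cor:tensor}
Let $X$ be a quadratic perm algebra and $Y$ an algebra with a pre-Lie form. If $Y$ is pre-Lie, then $X\ot Y$ is Lie-admissible. The converse holds if $X(XX)\ne0$.
\end{cor}
\begin{proof}
The first assertion follows from \eqref{eq:main} and Lemma~\ref{lem:bal}(1). For the converse, choose a quadruple in $X$ with $u_2-u_4=\kappa(x_3(x_1x_2),x_4)\neq0$, and fix any quadruple in $Y$. Given $k\ne l$, reorder the $x$'s so that $u_k\neq u_l$. Exchanging $x_k$ and $x_l$ exchanges $u_k$ and $u_l$. Since $J=0$, subtracting the two instances of \eqref{eq:main} gives $(u_k-u_l)(E_k-E_l)=0$. Thus the $E_l$ are all equal, and they vanish by \eqref{eq:sum}.
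\end{proof}

The next two algebras are those of \cite[Examples~3.6 and~4.2]{LZB}; see also the Appendix.

\begin{ex}\label{ex:A}
The quadratic pre-Lie algebra $\cA=\bk[t^{\pm1}]\oplus\bk[s^{\pm1}]$ has the product, written $\diamond$ to distinguish it from that of polynomials,
\[
t^i\diamond t^j=jt^{i+j-1},\quad t^i\diamond s^j=(2i+j-1)s^{i+j-1},\quad s^j\diamond t^i=is^{i+j-1},\quad s^i\diamond s^j=0.
\]
Both summands are isotropic, and $\omega(s^i,t^j)=\delta_{i+j,0}$.
\end{ex}

\begin{ex}\label{ex:P}
Let $S=\bk[t_1^{\pm1},t_2^{\pm1}]$. The quadratic perm algebra $\cP$ is the free module $S\partial_1\oplus S\partial_2$. For $p=f_1\partial_1+f_2\partial_2$ and $q=g_1\partial_1+g_2\partial_2$, the product is $pq=(t_1f_1+t_2f_2)q$, and $\kappa(p,q)$ is the constant term of $f_2g_1-f_1g_2$. Note that $\partial_1(\partial_1\partial_1)=t_1^2\partial_1\neq0$.
\end{ex}

The following test is taken from the proof of \cite[Theorem~2.8]{LZB}. It is the only comparison of coefficients that we need.

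\begin{lem}\label{lem:test}
If $X$ is an algebra and $X\ot\cA$ is Lie-admissible, then $X$ is perm.
\end{lem}
\begin{proof}
Omitting tensor signs, we have
\[
[xt^0,yt^i]=i(xy)t^{i-1},\qquad [xt^0,ys^j]=(j-1)(xy)s^{j-1},\qquad [yt^i,zs^1]=i(2yz-zy)s^i.
\]
The Jacobi identities for $(xt^0,yt^0,zt^2)$ and $(xt^0,yt^2,zs^1)$ therefore read
\[
x(yz)=y(xz),\qquad 2x(yz)-x(zy)=2(xy)z-z(xy).
\]
The first reduces the second to associativity, and the perm identities follow.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Perm bialgebras and pre-Lie bialgebras via doubles}\label{sec:double}
We attach two doubles to an algebra with an arbitrary coproduct. The compatibility conditions of the two kinds of bialgebras turn out to say that the mixed quadruples in these doubles are balanced.

\subsection{The two doubles}
Let $V$ be an algebra of any dimension, let $\Delta:V\to V\ot V$ be linear, and put $\Delta^-=\Delta-\sigma\Delta$. In this section $p,q\in V$ and $\xi,\eta\in V^*$. Give $V^*$ the product $\xi\eta=(\xi\ot\eta)\circ\Delta$. We call $(V,\Delta)$ a \textbf{perm} (resp.\ \textbf{pre-Lie}) \textbf{coalgebra} if $V^*$ is perm (resp.\ pre-Lie). This is the usual definition by transposed identities, since $(V^*)^{\ot3}$ separates the points of $V^{\ot3}$.

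The space $D=V\oplus V^*$ carries the nondegenerate skew-symmetric form
\begin{equation}\label{eq:beta}
\beta(\xi+p,\eta+q)=\xi(q)-\eta(p).
\end{equation}
We extend the products of $V$ and $V^*$ to $D$ in two ways, writing $F^*\xi=\xi\circ F$. The \textbf{perm double} has
\begin{equation}\label{eq:dperm}
\begin{gathered}
p\xi=L_p^*\xi+(\xi\ot\id)\Delta^-p,\qquad \xi p=C_p^*\xi+(\xi\ot\id)\Delta p,\\
\text{and hence}\quad [\xi,p]=-R_p^*\xi+(\id\ot\xi)\Delta p.
\end{gathered}
\end{equation}
The \textbf{pre-Lie double} is the opposite algebra of the perm double of $(V^{\mathrm{op}},\sigma\Delta)$. It has
\begin{equation}\label{eq:dprelie}
\begin{gathered}
\xi p=R_p^*\xi+(\id\ot\xi)\Delta^-p,\qquad p\xi=-C_p^*\xi+(\id\ot\xi)\Delta p,\\
\text{and hence}\quad [p,\xi]=-L_p^*\xi+(\xi\ot\id)\Delta p.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:double}
The form $\beta$ is a perm form on the perm double and a pre-Lie form on the pre-Lie double.
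\end{lem}
\begin{proof}
Passing to opposite algebras, it suffices to treat the perm double. Both sides of \eqref{eq:inv} vanish if all three arguments lie in one summand. If $x,y$ lie in one summand and $z$ in the other, then \eqref{eq:dperm} says precisely that
\[
\beta(xz,y)=\beta(z,xy),\qquad \beta(zx,y)=\beta(z,[x,y]).
\]
The second equation is \eqref{eq:inv} for $(z,x,y)$. Exchanging $x,y$ and subtracting one equation from the other gives $\beta(x,[z,y])=\beta(z,xy)$. The right side equals both $\beta(xz,y)$ and $-\beta(xy,z)$, which proves \eqref{eq:inv} for $(x,z,y)$ and $(x,y,z)$.
\end{proof}

For $T\in V\ot V$ we abbreviate $(\xi\ot\eta)(T)$ to $\langle T\rangle$. In both doubles, $\beta(\xi\eta,pq)=\langle\Delta(pq)\rangle$.

\subsection{Characterization of perm bialgebras}
\begin{defi}[\cite{LZB}]
The pair $(V,\Delta)$ is a \textbf{perm bialgebra} if $V$ is perm, $(V,\Delta)$ is a perm coalgebra, and for all $p,q$,
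\begin{equation}\label{eq:pb}
\begin{aligned}
\Delta(pq)&=(\id\ot L_p)\Delta q+(C_q\ot\id)\Delta^-p,\\
\Delta(pq)&=(C_p\ot\id)\Delta q+(\id\ot R_q)\Delta p,\\
0&=\sigma(R_q\ot\id)\Delta p-(R_p\ot\id)\Delta q.
\end{aligned}
\end{equation}
\end{defi}

\begin{pro}\label{pro:perm}
$(V,\Delta)$ is a perm bialgebra if and only if its perm double is a perm algebra.
\end{pro}
\begin{proof}
By Lemmas~\ref{lem:double} and~\ref{lem:bal}(2), we must show that \eqref{eq:pb} holds if and only if all quadruples with $x_1,x_2\in V$ and $x_3,x_4\in V^*$ are balanced. Substituting \eqref{eq:dperm} in \eqref{eq:beta} gives
\begin{align*}
\beta(p\eta,\xi q)&=\langle(\id\ot L_p)\Delta q+(C_q\ot\id)\Delta^-p\rangle,\\
\beta(\xi p,[\eta,q])&=\langle(C_p\ot\id)\Delta q+(\id\ot R_q)\Delta p\rangle,\\
\beta([\xi,p],[\eta,q])&=\langle\sigma(R_q\ot\id)\Delta p-(R_p\ot\id)\Delta q\rangle.
\end{align*}
Take $(p,q,\xi,\eta)=(x_i,x_j,x_k,x_l)$, where from now on $\{i,j\}=\{1,2\}$ and $\{k,l\}=\{3,4\}$. Then \eqref{eq:pb} says that, for all such quadruples and indices,
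\begin{equation}\label{eq:chain}
\beta_{klij}=\beta_{ilkj}=\beta_{kilj}-\beta_{kijl}=\beta_{iklj}-\beta_{ikjl}.
\end{equation}
If the quadruple is balanced, all four expressions equal $u_l-u_j$.

Conversely, assume \eqref{eq:chain} and call the common value $c_{lj}$. Its second expression gives $\beta_{iklj}=c_{kj}$ and $\beta_{kijl}=-\beta_{jlki}=-c_{li}$. Its last two expressions then give
\begin{equation}\label{eq:c}
\beta_{kilj}=c_{lj}-c_{li},\qquad \beta_{ikjl}=c_{kj}-c_{lj}.
\end{equation}
Now $\beta_{3142}=-\beta_{4231}$ reads $c_{42}-c_{41}=c_{32}-c_{31}$. Hence $c_{lj}=u_l-u_j$ for
\[
(u_1,u_2,u_3,u_4)=(0,\;c_{31}-c_{32},\;c_{31},\;c_{41}).
\]
Thus $\beta_{klij}=\beta_{ilkj}=u_l-u_j$, and \eqref{eq:c} becomes $\beta_{kilj}=u_i-u_j$ and $\beta_{ikjl}=u_k-u_l$. The two remaining patterns, $ijkl$ and $kijl$, follow by skew-symmetry. So the quadruple is balanced.
\end{proof}

\subsection{Characterization of pre-Lie bialgebras}
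\begin{defi}[\cite{Bai}, in the formulation of \cite{LZB}]
The pair $(V,\Delta)$ is a \textbf{pre-Lie bialgebra} if $V$ is pre-Lie, $(V,\Delta)$ is a pre-Lie coalgebra, and
\[
\zeta(p,q)=\Delta(pq)-(L_p\ot\id+\id\ot L_p)\Delta q-(\id\ot R_q)\Delta p
\]
satisfies $\zeta(q,p)=\zeta(p,q)=\sigma\zeta(p,q)$ for all $p,q$.
\end{defi}

\begin{pro}\label{pro:prelie}
$(V,\Delta)$ is a pre-Lie bialgebra if and only if its pre-Lie double is a pre-Lie algebra.
\end{pro}
\begin{proof}
Substituting \eqref{eq:dprelie} in \eqref{eq:beta} gives
\begin{align*}
\beta([p,\xi],q\eta)&=\langle(\id\ot C_q)\Delta p-(L_p\ot\id)\Delta q\rangle,\\
\beta([p,\xi],\eta q)&=-\langle(\id\ot R_q)\Delta p+(L_p\ot\id)\Delta^-q\rangle.
\end{align*}
For the quadruple $(p,q,\xi,\eta)$ we therefore have
\begin{align*}
E_4&=\beta([p,q],\xi\eta)+\beta([q,\xi],p\eta)-\beta([p,\xi],q\eta)=\langle\zeta(q,p)-\zeta(p,q)\rangle,\\
E_2&=\beta([\xi,\eta],pq)+\beta([p,\xi],\eta q)-\beta([p,\eta],\xi q)=\langle(\id-\sigma)\zeta(p,q)\rangle,
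\end{align*}
where the last step uses $(\id-\sigma)(L_p\ot\id)\Delta^-=(\id-\sigma)(L_p\ot\id+\id\ot L_p)\Delta$. Up to sign, $E_3$ is $E_4$ with $\xi,\eta$ exchanged, and $E_1$ is $E_2$ with $p,q$ exchanged. Now apply Lemmas~\ref{lem:double} and~\ref{lem:bal}(2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completed Lie bialgebras from perm bialgebras and pre-Lie bialgebras}\label{sec:lie}
We recall the cobracket on $V\ot W$ and show that the completed Lie bialgebra axioms together amount to the Jacobi identity in $D\ot W$. Both affinization theorems follow.

\subsection{The cobracket and the double}
Let $W$ be a quadratic perm or pre-Lie algebra with form $\varphi$, and let $\Gamma$ be an abelian group, for instance $\ZZ$. We call $W$ \textbf{graded} if $W=\bigoplus_{i\in\Gamma}W_i$ with $\dim W_i<\infty$ and $W_iW_j\subset W_{i+j}$, and there is $m\in\Gamma$ such that $\varphi(W_i,W_j)=0$ for $i+j\neq m$. The algebra $\cA$ is $\ZZ$-graded by $\deg t^i=\deg s^i=i-1$. The algebra $\cP$ is $\ZZ^2$-graded by $\deg t_1=\deg\partial_1=(1,0)$ and $\deg t_2=\deg\partial_2=(0,1)$.

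For a graded space $U$, put $U\hot U=\prod_{i,j}U_i\ot U_j$, and similarly for three factors. Since $\varphi$ pairs $W_i$ perfectly with $W_{m-i}$, there is a unique linear map $\Delta_W:W\to W\hot W$ with
\begin{equation}\label{eq:DW}
(\varphi\ot\varphi)(\Delta_Wa,\,b\ot c)=-\varphi(a,bc),\qquad a,b,c\in W.
\end{equation}
It raises the total degree by $m$. For $(V,\Delta)$ as in Section~\ref{sec:double}, give $\g=V\ot W$ the grading $\g_i=V\ot W_i$, the bracket \eqref{eq:bracket} and the skew-symmetric cobracket
\begin{equation}\label{eq:delta}
\delta(p\ot a)=(\id-\sigma)(\Delta p\bullet\Delta_Wa)\in\g\hot\g,
\end{equation}
where $(p'\ot p'')\bullet(a'\ot a'')=(p'\ot a')\ot(p''\ot a'')$. Operations on completed tensors are performed componentwise. For $\delta$ and $\ad x=[x,-]$ this is legitimate because they are finite sums of homogeneous maps.

\begin{defi}[\cite{HBG,LZB}]
The triple $(\g,[-,-],\delta)$ is a \textbf{completed Lie bialgebra} if $[-,-]$ is a Lie bracket and, for all $x,y\in\g$,
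\begin{gather}
(\id\hot\delta)\delta x-(\sigma\hot\id)(\id\hot\delta)\delta x-(\delta\hot\id)\delta x=0,\label{eq:cojac}\\
\delta[x,y]-x\cdot\delta y+y\cdot\delta x=0,\label{eq:cocycle}
\end{gather}
where $x\cdot T=(\ad x\hot\id+\id\hot\ad x)T$.
\end{defi}

\begin{rmk}
In \cite{LZB}, $\cP$ is graded by total degree, for which the components are infinite-dimensional. The $\ZZ^2$-grading makes $\cP\hot\cP$ the space of all formal sums of tensors of monomials. This is the space in which the coproduct of \cite[Example~2.13]{LZB} takes its values and the computations there are made.
\end{rmk}

\begin{pro}\label{pro:lie}
Let $W$ be a quadratic graded pre-Lie (resp.\ perm) algebra, and let $D$ be the perm (resp.\ pre-Lie) double of $(V,\Delta)$. Then $\g=V\ot W$ is a completed Lie bialgebra if and only if $D\ot W$ is Lie-admissible.
\end{pro}
\begin{proof}
By Lemma~\ref{lem:double} and Proposition~\ref{pro:tensor}, in which the order of the tensor factors is immaterial, $B=\beta\ot\varphi$ is a Lie form on $D\ot W$. This algebra is the direct sum of the isotropic subalgebras $\g$ and $\h=V^*\ot W$. An element of $\h$ is orthogonal to all but finitely many $\g_i$. So $B$ extends to a pairing of $\g^{\hat\otimes n}$ with $\h^{\ot n}$ in which all sums are finite, and $\h^{\ot n}$ separates the points of $\g^{\hat\otimes n}$. By \eqref{eq:DW},
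\[
B\bigl(\Delta p\bullet\Delta_Wa,\,(\xi\ot b)\ot(\eta\ot c)\bigr)=-(\xi\eta)(p)\,\varphi(a,bc)=B(p\ot a,\,\xi\eta\ot bc).
\]
Hence
\begin{equation}\label{eq:transpose}
B(\delta x,f\ot g)=B(x,[f,g]),\qquad x\in\g,\quad f,g\in\h.
\end{equation}
The left side of \eqref{eq:cojac}, paired with $f\ot g\ot h$, is thus $B(x,[f,[g,h]]-[g,[f,h]]-[[f,g],h])$. So \eqref{eq:cojac} is the Jacobi identity in $\h$.

Let $\pi$ be the projection onto $\h$ along $\g$. The transpose of $\ad x:\g\to\g$ is $f\mapsto-\pi[x,f]$, so \eqref{eq:transpose} and invariance give
\[
B(x\cdot\delta y,f\ot g)=B(\pi[x,f],[y,g])-B(\pi[x,g],[y,f]).
\]
By isotropy, $B(\pi v,w)+B(\pi w,v)=B(v,w)$ for all $v,w\in D\ot W$. The left side of \eqref{eq:cocycle}, paired with $f\ot g$, therefore equals
\[
B([x,y],[f,g])-B([x,f],[y,g])+B([y,f],[x,g])=J(x,y,f,g).
\]
So \eqref{eq:cocycle} says that all quadruples in $\g\times\g\times\h\times\h$ are balanced. Lemma~\ref{lem:bal}(2) finishes the proof.
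\end{proof}

\subsection{The affinization theorems}
In both statements, $V$ is any algebra, $\Delta:V\to V\ot V$ is any linear map, and $V\ot W$ carries the bracket \eqref{eq:bracket} and the cobracket \eqref{eq:delta}.

\begin{thm}\label{thm:perm}
Let $W$ be a quadratic graded pre-Lie algebra. If $(V,\Delta)$ is a perm bialgebra, then $V\ot W$ is a completed Lie bialgebra. For $W=\cA$ the converse holds as well.
\end{thm}
\begin{proof}
Let $D$ be the perm double. By Propositions~\ref{pro:perm} and~\ref{pro:lie}, the assertions are that $D\ot W$ is Lie-admissible if $D$ is perm, and conversely for $W=\cA$. These are Corollary~\ref{cor:tensor} and Lemma~\ref{lem:test} with $X=D$.
\end{proof}

\begin{thm}\label{thm:prelie}
Let $W$ be a quadratic graded perm algebra. If $(V,\Delta)$ is a pre-Lie bialgebra, then $V\ot W$ is a completed Lie bialgebra. The converse holds whenever $W(WW)\ne0$, and in particular for $W=\cP$.
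\end{thm}
\begin{proof}
Let $D$ be the pre-Lie double. By Propositions~\ref{pro:prelie} and~\ref{pro:lie}, this is Corollary~\ref{cor:tensor} with $X=W$ and $Y=D$.
\end{proof}

\begin{rmk}
The condition $W(WW)\neq0$ cannot be weakened. If it fails, every quadruple in $W$ is balanced with all $u_l=0$. Then $V\ot W$ is a completed Lie bialgebra for every $(V,\Delta)$, by \eqref{eq:main} and Proposition~\ref{pro:lie}. On the other hand, the condition is already met in dimension two, by the algebra with basis $e_1,e_2$, product $e_ie_j=e_j$ and form $\kappa(e_2,e_1)=1$. This is the perm double of $\bk e$ with $ee=e$ and $\Delta e=e\ot e$.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix. The two Laurent algebras}
We verify that Examples~\ref{ex:A} and~\ref{ex:P} are quadratic. Both forms are plainly skew-symmetric and nondegenerate.

As in the Appendix of \cite{LZB}, start from $U=\bk[t^{\pm1}]$ with $f\diamond g=fg'$. It is pre-Lie because $(fg'-gf')h'=f(gh')'-g(fh')'$, and with $\Delta=0$ it is a pre-Lie bialgebra. Its pre-Lie double is a quadratic pre-Lie algebra by Lemma~\ref{lem:double} and Proposition~\ref{pro:prelie}. Define $s^j\in U^*$ by $s^j(t^k)=\delta_{j+k,0}$. Then \eqref{eq:dprelie} gives
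\[
(s^j\diamond t^i)(t^k)=i\,\delta_{i+j+k,1},\qquad (t^i\diamond s^j)(t^k)=(i-k)\,\delta_{i+j+k,1}=(2i+j-1)\,\delta_{i+j+k,1}.
\]
Thus $\cA$ is a subalgebra of this double, and $\omega$ is the restriction of $\beta$.

For $\cP$, put $\varepsilon(p)=t_1f_1+t_2f_2$ and $d(p,q)=f_2g_1-f_1g_2$ in the notation of Example~\ref{ex:P}. Each of $p(qr)$, $(pq)r$ and $(qp)r$ equals $\varepsilon(p)\varepsilon(q)r$, so $\cP$ is perm. The expression
\[
d(pq,r)-d(p,[q,r])=\varepsilon(p)d(q,r)-\varepsilon(q)d(p,r)+\varepsilon(r)d(p,q)
\]
is alternating and $S$-trilinear on a free module of rank two, so it vanishes. Its constant term gives \eqref{eq:inv} for $\kappa$.

\end{document}
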